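# A subquadratic algorithm for one-dimensional self-gravitating systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** An algorithm is presented that follows $N$ self-gravitating particles on a line in fewer operations than there are collisions. Event-driven schemes need order $N^2$ operations per unit time, whatever their event queue. For warm random initial data, the new scheme finds every position and velocity within $O(N^{-1}\log^2N)$ in $O(N^{1+\gamma})$ operations, for any $\gamma>0$. In thermal equilibrium it reaches error $N^{-\alpha}$, $1\le\alpha<3$, in $O(N^{(1+\alpha)/2+\gamma})$ operations, and finds the exact final order of the particles in $O(N^{3/2+\gamma})$. These bounds hold with probability tending to one. Exact final coordinates, in contrast, can require $N^2/4$ square roots.

## 1. Introduction

In this paper we consider the cost of integrating $N$ particles of mass $1/N$ that attract each other on a line and cross freely. In units where $4\pi G=1$,

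$$\ddot x_i=\frac1N\sum_jK(x_i-x_j),\qquad K(x)=-\tfrac12\operatorname{sgn}x .\tag{1}$$

The motion between collisions is parabolic, so it can be computed one collision at a time [2]. Noullez, Fanelli and Aurell [1] kept the predicted collisions in a heap, at a cost of $O(\log N)$ each, or $O(N^2\log N)$ per unit time. Schemes of this kind remain the standard for accurate work [3–5]. Bucket queues can reduce the average cost of an event to a constant [6], but the factor $N^2$ remains as long as every collision is visited. The authors of [1] believed that no improvement was possible without approximations. They also noted that replacing a continuum by particles already introduces an error of about $1/N$.

We show that a tolerance of this size, and even a much smaller one, allows a gain by a power of $N$. Errors below are measured against the true solution of (1), with the same initial data and no softening. Fix a final time $T$ and any $\gamma>0$.

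**(A)** *Let the initial points $(x_i,v_i)$ be independent, with a common bounded density of compact support. With probability $1-O(1/N)$, all positions and velocities at time $T$ are obtained within $O(N^{-1}\log^2N)$ in $O(N^{1+\gamma})$ operations.*

**(B)** *Let the system be in thermal equilibrium, and fix $1\le\alpha<3$. With probability $1-O((\log N)^{-1/6})$, all positions and velocities at time $T$ are obtained within $N^{-\alpha}$ in $O(N^{(1+\alpha)/2+\gamma})$ operations. With the same probability, the exact order of the particles at time $T$ is obtained in $O(N^{3/2+\gamma})$ operations.*

**(C)** *For even $N$ there is an open set of initial data with $N^2/4$ collisions on which any program computing the final state exactly, by arithmetic, comparisons and square roots, takes at least $N^2/4$ square roots for almost every input.*

We know of no earlier algorithm proved to follow the trajectories with an error below the mean spacing $1/N$ in $o(N^2)$ operations.

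Several ingredients are borrowed. We split the force into a smooth and a short-range part, as in particle-particle/particle-mesh codes [7]. Correcting a time step for its crossings goes back to Dawson [8], who treated them individually; we sum them by multipole expansions [9]. The smooth part is integrated by interpolating and composing flow maps, as in [10, 11], with the complementary scales and equivalent sources of the butterfly algorithm [12]. In the analysis, we sort encounters by relative velocity as in [13], and use the invariance of the Gibbs measure to control stability as in [14].

Section 2 describes two fast summation procedures. Section 3 combines them into a time step and bounds its error. Section 4 proves (A), (B) and (C), and the last section discusses their scope.

As in [1], we count operations on real numbers. We write $L=\log N$ and take $N$ large. The letter $C$ denotes constants that may depend on $T$, $\alpha$, $\gamma$ and the initial distribution, but not on $N$. Since $\gamma$ is arbitrary, we may assume $\gamma\le1/2$ and prove the bounds with $5\gamma$ in place of $\gamma$.

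## 2. The fast sums

Fix an integer $p\ge20/\gamma$ and a softening length $\sigma\in[1/N,1]$. Let $K_\sigma$ be the convolution of $K$ with the probability density proportional to $(1-x^2/\sigma^2)_+^{p+1}$. For $1\le k\le p+1$, the derivative $K_\sigma^{(k)}$ is continuous, is bounded by $C\sigma^{-k}$, and vanishes outside $[-\sigma,\sigma]$. Put

$$g=K-K_\sigma,\qquad \Gamma(x)=\int_{-\infty}^xg .$$

The function $g$ is piecewise polynomial, satisfies $|g|\le1/2$, and has total variation at most 2. It vanishes outside $[-\sigma,\sigma]$. Because $g$ is odd, so does $\Gamma$, and $|\Gamma|\le\sigma/2$.

Both procedures of this section work to accuracy $\eta=N^{-6}$.

### 2.1. Softened motion

We wish to integrate, for a time $\theta\le1$, the system

$$\ddot X_j=\sum_lm_lK_\sigma(X_j-X_l).\tag{2}$$

The weights $m_l$ may have either sign. Call a family of weighted curves *tame* if

- $\sum|m_j|=O(1)$;
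- positions and velocities are $O(L^2)$;
- at each time, every interval of length $\sigma$ carries absolute weight $O(\sigma)$.

We assume that the solution of (2) is tame.

Moving each point of a tame configuration by at most $D\le\sigma$ changes every force by at most $CD$. Indeed, only pairs initially within $3\sigma$ contribute, and $|K_\sigma'|\le C/\sigma$. Suppose now that a tame family satisfies (2) up to an error $\zeta$ in the accelerations. Let $D(t)$ be its largest phase-space distance from an exact solution with the same weights. Gronwall's lemma gives

$$D(t)\le e^{Ct}\,\bigl(D(0)+\zeta t\bigr)\tag{3}$$

as long as the right side is below $\sigma$. That exact solution is then also tame.

Let $R=\lceil N^\gamma\rceil$. If $\theta\le\sigma/R$, we take one step of an explicit Runge–Kutta method of order $p$. Since $K_\sigma$ is piecewise polynomial, the forces on $n$ particles cost $O(n\log n)$ by sorting and prefix sums. If $\theta>\sigma/R$, we proceed recursively.

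1. Divide phase space into cells of width $\sigma/R$ and height $\sigma/(R\theta)$. Place a regular $p\times p$ grid of nodes in each occupied cell.
2. Give node $a$ the weight $\sum_jm_j\ell_a(z_j)$. Here $\ell_a$ is its Lagrange polynomial, and $z_j$ runs over the initial phase points in its cell.
3. Advance the nodes, as a system of the form (2), by $R$ successive calls of length $\theta/R$.
4. Obtain the final state of particle $j$ as $\sum_a\ell_a(z_j)\times(\text{final state of node }a)$.

*Accuracy.* Let $E(x,t)=\sum_lm_lK_\sigma(x-X_l(t))$ be the exact field. Tameness gives $|\partial_x^kE|\le C\sigma^{1-k}$ for $1\le k\le p$. In the variables $\xi=x/\sigma$ and $\tau=t/\theta$, a test particle obeys

$$\xi''=\theta^2\sigma^{-1}E(\sigma\xi,\theta\tau).$$

The right side has bounded $\xi$-derivatives of orders $1,\dots,p$. By the variational equations, $(\xi,\xi')$ has bounded derivatives of these orders with respect to its initial value, for $0\le\tau\le1$. So does $K_\sigma(x-\sigma\xi(\tau))$, for each fixed $x$.

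In these variables the cells are squares of side $1/R$, so all these functions are interpolated with error $O(R^{-p})$. This has two consequences. First, if the nodes moved as test particles, step 4 would have error $O(R^{1-p})$ in the original variables. Second, the nodes so moved would generate the field $E+O(R^{-p})$.

These test trajectories are tame. Step 2 multiplies the absolute weight of a cell by at most a constant, and each node stays within $O(\sigma/R)$ in position and $O(1)$ in velocity of the particles of its cell. By (3), the exact solution of (2) for the nodes is tame and lies within $O(R^{-p})$ of the test trajectories.

Applying (3) to the $R$ successive calls, the error of a call satisfies

$$\mathrm{err}(\theta)\le CR\,\mathrm{err}(\theta/R)+CR^{1-p}.$$

For the Runge–Kutta step, use the variables $x/\sigma$, $v$ and $t/\sigma$. The vector field is then $O(L^2)$, and its derivatives of orders $1,\dots,p+1$ are bounded in the maximum norm, independently of $n$. The error of that step is therefore $O((L^2/R)^{p+1})\le R^{-p/2}$.

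The depth of the recursion is at most $\log_RN+2\le1/\gamma+2$, so the tameness constants deteriorate only a bounded number of times. The total error is $O(NR^{2-p/2})=O(N^{-8})$. This is far below $\sigma$, which justifies each use of (3).

*Cost.* A call of length $\theta'$ creates $O(L^4R^2\theta'/\sigma^2)$ nodes. Each of its $R$ children spends $O(L)$ operations per node, apart from its own recursive calls. There are $\theta/\theta'$ calls of this length, so every level has the same bound. For $N$ particles the total is

$$O\bigl(NL+L^5R^3\,\theta/\sigma^2\bigr).\tag{4}$$

Thus the number of particles is added to the number of space-time cells, instead of multiplying the number of time steps.

### 2.2. The short-range force along straight lines

Take lines $Y_i(t)=a_i+b_it$ on $[0,h]$, with $h\le1$ and coefficients $O(L^2)$. Assume that the slopes are multiples of a power of two lying in $[\eta/2,\eta]$. Double subscripts will denote differences, as in $Y_{ij}=Y_i-Y_j$. We need, for all $i$,

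$$A_i=\frac1N\sum_j\int_0^hg(Y_{ij})\,dt,\qquad B_i=\frac1N\sum_j\int_0^h(h-t)\,g(Y_{ij})\,dt .\tag{5}$$

Within a group of equal slopes, $Y_{ij}$ is constant and prefix sums suffice. For $b_{ij}\ne0$, the two integrals are

$$\frac{[\Gamma(Y_{ij})]_0^h}{b_{ij}}\qquad\text{and}\qquad\frac{[\Gamma_2(Y_{ij})]_0^h}{b_{ij}^2}-\frac{h\,\Gamma(Y_{ij}(0))}{b_{ij}},$$

where $\Gamma_2'=\Gamma$. Both $\Gamma$ and $\Gamma_2$ are piecewise polynomial. Hence (5) reduces to a bounded number of sums

$$\sum_{j:\;y_j<y_i-c,\;b_j\ne b_i}y_j^k\,(b_i-b_j)^{-r},\qquad r\in\{1,2\},$$

with $y=Y(0)$ or $y=Y(h)$. Their coefficients are polynomially bounded in $N$.

Any two distinct slopes lie in exactly one pair of equal, non-adjacent dyadic intervals whose parents are adjacent. Each slope takes part in $O(L)$ such pairs of intervals. On each pair, the expansion of $(b_i-b_j)^{-r}$ about the two centres converges geometrically. Thus $O(L^2)$ products of a function of $b_i$ and a function of $b_j$ approximate it to any fixed power of $1/N$. For each product, the sum over $j$ is a prefix sum in the order of the $y_j$.

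All the $A_i$ and $B_i$ are therefore found within $\eta$ in $NL^{O(1)}$ operations, however many lines cross.

## 3. The algorithm

We choose a time step $h$ and a softening length $\sigma$ with

$$1/N\le\sigma\le h\le1/L,\qquad h\le N\sigma^2,\tag{6}$$

and put $w=\sigma/h$. A step from the numerical state $(\hat x_i,\hat v_i)$ has three parts.

1. Integrate (2) with weights $1/N$ over the time $h$, as in section 2.1. Call the solution $X_i(t)$.
2. Let $Y_i$ be the chord from $\hat x_i$ to $X_i(h)$, with its slope rounded. Compute $A_i$ and $B_i$ as in section 2.2.
3. Take $X_i(h)+B_i$ and $\dot X_i(h)+A_i$ as the new position and velocity.

The step is accurate because $g$ is odd: a complete passage at constant speed gives no net short-range impulse. To quantify this, we assume that the true motion satisfies the following conditions at all times in $[0,T]$. Here $\rho$ is a constant, $1\le V\le L$, and $s\le\sigma$.

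- **(H1)** $|x_i|\le\rho L^2$ and $|v_i|\le V$.
- **(H2)** An interval of length $\ell$ holds at most $\rho N(\ell+s)$ particles.
- **(H3)** A phase-space rectangle of width $a\ge\sigma$ and height $b\ge w$ holds at most $\rho Nab$ particles.

They will be verified in section 4. Only the particles between $x_i$ and $x_j$, ends included, contribute to the relative acceleration. So (H2) gives

$$|\ddot x_{ij}|\le\rho\,(|x_{ij}|+s).\tag{7}$$

Consider one step, shifted to $[0,h]$. Let $\Delta x_i$ and $\Delta v_i$ be the errors at its start, and let $e=\max_i(|\Delta x_i|+h|\Delta v_i|)$. Let $d$ be any number with

$$2e+C_1L\sigma^2h\le d\le\sigma/2,\tag{8}$$

where the constant $C_1$ is fixed below.

*Counting the pairs.* Call a pair *near* if $|x_{ij}|\le3\sigma$ at some time in the step. Let $U=U_{ij}$ be the maximum of $|v_{ij}|$ over the step. A near pair has $|x_{ij}|\le3\sigma+hU$ throughout, so by (7) its relative velocity varies by at most $\rho h^2(4w+U)$.

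Call a near pair *slow* if $U\le w$, and *fast* otherwise. For a fast pair, $v_{ij}$ varies by $O(h^2U)$. It therefore keeps its sign, and $|v_{ij}|\ge U/2$.

Fix $i$ and $u\ge w$. By (H3), at most $CNhu^2$ near partners have $U\le u$. At any given time, at most $CN\sigma u$ of them satisfy $|x_{ij}|\le\sigma$. In particular there are at most $CN\sigma^2/h$ slow partners. Summing over the $O(L)$ dyadic ranges of $U$ between $w$ and $2V$ gives, for any $t$ in the step,

$$\frac1N\sum_{\rm fast}\frac1U\le CVh,\qquad\frac1N\sum_{\rm fast}\frac1{U^2}\le CLh,\qquad\frac1N\sum_{{\rm fast},\ |x_{ij}(t)|\le\sigma}\frac1U\le CL\sigma .\tag{9}$$

*The impulse of a fast pair.* Write $x=x_{ij}$, and let $\omega$ be either $1$ or $1-t/h$. Integration by parts gives

$$\int_0^t\omega\,g(x)\,dt'=\Bigl[\frac{\omega\,\Gamma(x)}{\dot x}\Bigr]_0^t-\dot\omega\int_{x(0)}^{x(t)}\frac{\Gamma(\xi)}{\dot x^2}\,d\xi+\int_0^t\frac{\omega\,\Gamma(x)\,\ddot x}{\dot x^2}\,dt' .\tag{10}$$

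The last integrand vanishes unless $|x|\le\sigma$. This lasts at most $4\sigma/U$, and meanwhile $|\ddot x|\le2\rho\sigma$. The last term is thus at most $C\sigma^3/U^3\le C\sigma^2h/U^2$.

Take $\omega=1$ and sum over $j$, using (9) for the fast pairs and $|g|\le1/2$ for the slow ones. We obtain

$$\Bigl|\frac1N\sum_j\int_0^tg(x_{ij})\,dt'\Bigr|\le CL\sigma^2,\qquad0\le t\le h.\tag{11}$$

*The softened paths.* Let $D$ be the running maximum of $\max_i|X_i-x_i|$. While $D\le\sigma$, the softened forces at $X$ and at $x$ differ by at most $CD$. By (11),

$$D\le e+Ch^2D+CL\sigma^2h .$$

For $C_1$ large enough this gives $D+2\eta\le d$, and by continuity the bound holds over the whole step. Consequently $X$ is tame, and by (4) and (6) the step costs $O(N^{1+4\gamma})$ operations. Moreover, if $y_i$ is the chord of the true path $x_i$, then $|Y_{ij}-y_{ij}|\le2d$ throughout.

*The error of the step.* The difference between the force used and the true force is

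$$\Psi_i=\frac1N\sum_j\bigl[K_\sigma(X_{ij})-K_\sigma(x_{ij})\bigr]+\frac1N\sum_j\bigl[g(Y_{ij})-g(x_{ij})\bigr].$$

Up to $O(\eta)$, the new errors are

$$\Delta v_i+\int_0^h\Psi_i\,dt\qquad\text{and}\qquad\Delta x_i+h\Delta v_i+h\int_0^h(1-t/h)\,\Psi_i\,dt .$$

It remains to bound $\int_0^h\omega\Psi_i\,dt$ for both choices of $\omega$. The first sum contributes at most $Chd$. In the second, a pair that is not near contributes nothing, since $|y_{ij}|>3\sigma$ and hence $|Y_{ij}|>\sigma$.

For a *fast pair*, we pass from $x_{ij}$ to $y_{ij}$ and then to $Y_{ij}$. Apply (10) with $t=h$ to both $x_{ij}$ and $y_{ij}$. They have the same end values, and their velocities differ by $O(h^2U)$. Comparing the three terms, the two integrals differ by at most

$$\frac{C\sigma h^2}{U}\bigl(\mathbf 1_{|x_{ij}(0)|\le\sigma}+\mathbf 1_{|x_{ij}(h)|\le\sigma}\bigr)+\frac{C\sigma^2h}{U^2}.$$

Next, $|g(Y_{ij})-g(y_{ij})|$ is at most the variation of $g$ on $[y_{ij}-2d,\,y_{ij}+2d]$. Since $|\dot y_{ij}|\ge U/2$, its time integral is at most $16d/U$. By (9), all fast pairs together contribute at most $C(L\sigma^2h^2+Vhd)$.

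For a *slow pair*, (7) gives $|y_{ij}-x_{ij}|\le Ch^2\sigma$. We split $g=K-K_\sigma$. The terms in $K_\sigma$ contribute in total at most

$$C\,\frac{\sigma^2}{h}\cdot h\cdot\frac{d+h^2\sigma}{\sigma}\le C(hd+\sigma^2h^2).$$

The terms in $K$ contribute at most $C\sigma^2$, simply by the number of slow pairs.

A finer bound for these last terms uses the time spent in close encounters during an interval $J$,

$$\Omega_i(\delta,J)=\frac1N\sum_{j\ne i}\bigl|\{t\in J:\ |x_{ij}(t)|\le\delta\}\bigr| .$$

If $K(Y_{ij})\ne K(x_{ij})$ at time $t$, then (7) and the error bound for linear interpolation give

$$|x_{ij}(t)|\le|Y_{ij}(t)-x_{ij}(t)|\le2d+\tfrac18\rho h^2\bigl(|x_{ij}(t)|+hU+s\bigr).$$

There are then two possibilities. Either $|x_{ij}(t)|\le6d+\rho h^2s$, or else $hU>s$ and $|x_{ij}(t)|\le\rho h^3U$.

In the second case $|x_{ij}|\le2hU$ over the whole step, and (7) gives $|v_{ij}|\ge U/2$. This case therefore occupies a time at most $4\rho h^3$ per pair, and contributes at most $C\sigma^2h^2$ in total. The first case contributes at most $\Omega_i(6d+\rho h^2s,[0,h])$.

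To sum up, note that $\eta\le\sigma^2h^3$. Under (H1)–(H3), (6) and (8), a step costs $O(N^{1+4\gamma})$ operations, and the new errors satisfy

$$|\Delta v_i^+|\le|\Delta v_i|+I_i,\qquad|\Delta x_i^+|\le|\Delta x_i|+h|\Delta v_i|+hI_i,\tag{12}$$

where

$$I_i=C\Bigl(Vhd+L\sigma^2h^2+\min\bigl\{\sigma^2,\ \Omega_i(6d+\rho h^2s,[0,h])\bigr\}\Bigr).\tag{13}$$

## 4. Applications

We apply (12) and (13) to two classes of random initial data, and then consider exact computation. Two standard facts will be used (see [15] and the references there).

- Equation (1) defines a volume-preserving flow for almost all initial data.
- For a bounded initial density $f_0$ of compact support, the Vlasov–Poisson equation has a global solution $f_t$, transported by its characteristics. It satisfies $f_t\le\|f_0\|_\infty$, and its support and spatial density are bounded on $[0,T]$. Its field $E(x,t)$ is therefore Lipschitz in $x$.

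### 4.1. Warm initial data

Let the particles be drawn independently from such an $f_0$, for example a water bag. Take

$$s=\sigma=(L/N)^{1/2},\qquad h=T/\lceil TL\rceil .$$

Let $(\bar x_i,\bar v_i)$ be the Vlasov characteristics with the same initial points. At each time they are independent, with density $f_t$. With probability $1-O(1/N)$, for all $t\le T$,

$$\sup_x\Bigl|\frac1N\sum_jK(x-\bar x_j)-E(x,t)\Bigr|\le C\sigma,$$

and every phase-space square of side $\sigma$ holds at most $CL$ of these points. On a grid of times of spacing $1/N$, this follows from the Dvoretzky–Kiefer–Wolfowitz inequality and Chernoff's bound. Between grid times, all characteristics in the support move by $O(1/N)$.

Put $D=\max_i|x_i-\bar x_i|$. Since $K$ is monotone, $\ddot x_i$ lies between the two values $N^{-1}\sum_jK(\bar x_i\pm2D-\bar x_j)$. Hence $|\ddot x_i-\ddot{\bar x}_i|\le C(D+\sigma)$. By Gronwall's lemma, each true phase point stays within $C\sigma$ of its characteristic.

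Every square of side $\sigma$ thus holds at most $CL=CN\sigma^2$ true particles. Velocities are bounded, so covering by such squares gives (H1)–(H3) with $V=O(1)$.

Let $M=\max_i(|\Delta x_i|+|\Delta v_i|)$, and take the smallest $d$ allowed by (8). Using the first entry of the minimum in (13), we get

$$M^+\le(1+Ch)M+C\sigma^2 .$$

Initially $M=0$, so $M\le C\sigma^2/h=O(L^2/N)$ at all steps. This is much smaller than $\sigma$, so (8) remains valid. There are $O(L)$ steps, which proves (A).

### 4.2. Thermal equilibrium

The Hamiltonian of (1) is

$$\mathcal H=\frac1{2N}\sum_iv_i^2+\frac1{2N^2}\sum_{i<j}|x_i-x_j| .$$

We draw the initial state with weight $e^{-\beta N\mathcal H}$, for fixed $\beta>0$, with the centre of mass at the origin [16]. The joint law of the velocities and relative positions is then stationary.

The $k$th gap between neighbours occurs in $k(N-k)$ of the distances $|x_i-x_j|$. The gaps are therefore independent exponential variables, with rates

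$$\lambda_k=\frac{\beta k(N-k)}{2N}\le\lambda:=\frac{\beta N}8 .$$

The velocities are Gaussian with variance $1/\beta$, independent of each other and of the gaps. The mean collision rate is $\sum_k\lambda_k/\sqrt{\pi\beta}=(N^2-1)\sqrt{\beta/\pi}/12$.

Decrease $\gamma$ if necessary so that $\kappa=(\alpha-1)/2+\gamma<1$. Take

$$h=T/\lceil N^\kappa\rceil,\qquad s=L/N,\qquad\sigma=(hs)^{1/2}.$$

Then (6) holds, $s\le\sigma$, and $N\sigma w=L$.

*Density bounds.* The probability that $m$ given consecutive gaps sum to at most $\ell$ is at most $(\lambda\ell)^m/m!$. For $m\ge20L$ and $\ell=m/(8\lambda)$, this is below $N^{-20}$. A union bound over runs of consecutive particles gives (H2) at a fixed time.

Among $m$ consecutive particles, a given velocity interval of length $b$ contains at most $C(mb+L)$, except with probability $N^{-20}$. With the same exceptional probability, a given speed is at most $V=C\sqrt L$, and gap $k$ is at most $20L/\lambda_k$. Note that $\sum_k1/\lambda_k=O(L)$.

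Take a union bound over runs, over velocity intervals with ends in $N^{-1}\mathbb Z\cap[-2V,2V]$, and over a grid of times of spacing $N^{-2}$. The motion between grid times changes only the constants. With probability $1-O(1/N)$, conditions (H1) and (H2) hold at all times, and

$$\text{every rectangle of width }a\ge s\text{ and height }b\text{ holds at most }C(Nab+L)\text{ particles.}\tag{14}$$

Since $N\sigma w=L$, this implies (H3).

*Close encounters.* Group the steps into windows $J_0,J_1,\dots$ of length $H=h\lceil L^{-3/4}/h\rceil$, the last possibly shorter. Then $L^{-3/4}\le H\le2L^{-3/4}$. Put

$$\varepsilon_m=3^mL^2\sigma^2h,\qquad\delta_m=25\,\varepsilon_m .$$

We claim that, with probability $1-O(L^{-1/6})$,

$$\Omega_i(\delta_m,J_m)\le CL^{2/3}\delta_m\qquad\text{for all }i\text{ and }m.\tag{15}$$

If $\delta_m\ge s$, this follows directly from (H2). Suppose then that $\delta_m<s$. Consider a pair that comes within $\delta_m$ during $J_m$, and let $U$ now be its largest relative speed over the window. We have $|x_{ij}|\le s+HU$ throughout, so $v_{ij}$ varies by at most $\rho H(2s+HU)$.

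Put $u_0=\sqrt L/N$, so that $Hs=o(u_0)$. If $U>u_0$, the relative speed stays above $U/2$, and the encounter lasts at most $4\delta_m/U$. By (14), particle $i$ has at most $C(Nsu+NHu^2+L)$ such partners with $U\le u$. Summing over dyadic $u$ between $u_0$ and $4V$, they contribute to $\Omega_i$ at most

$$C\delta_m\Bigl(sL+HV+\frac{L}{Nu_0}\Bigr)\le C\sqrt L\,\delta_m .$$

For the pairs with $U\le u_0$, we use stationarity. The gaps stochastically dominate those of a Poisson process of rate $\lambda$. At any fixed time, the mean number of pairs with $|x_{ij}|\le\delta$ and $|v_{ij}|\le u_0$ is therefore at most $CN^2\delta u_0$. Hence

$$S=\sum_m\frac1{N\delta_m}\sum_{i\ne j}\bigl|\{t\in J_m:\ |x_{ij}|\le\delta_m,\ |v_{ij}|\le u_0\}\bigr|$$

has mean at most $CTNu_0=O(\sqrt L)$. By Markov's inequality, $S\le L^{2/3}$ except with probability $O(L^{-1/6})$. These pairs contribute at most $S\delta_m$ to any $\Omega_i(\delta_m,J_m)$, and (15) follows.

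*Growth of the error.* We show by induction that, at the start of window $m$,

$$|\Delta x_i|+H|\Delta v_i|\le\varepsilon_m\qquad\text{for all }i,\tag{16}$$

and that $d=4\varepsilon_m$ satisfies (8) at each step of that window.

There are $O(L^{3/4})$ windows, so $\varepsilon_m=N^{o(1)}\sigma^2h$. Since $\sigma\le N^{-1/2}$, the upper bound in (8) always holds. Also $h^2s=\sigma^2h$, so $6d+\rho h^2s\le\delta_m$.

Suppose that (16) holds and that (8) has held at all earlier steps of the window. By (13) and (15), the sum of $I_i$ over those steps is at most

$$C\bigl(VH\varepsilon_m+L\sigma^2hH+L^{2/3}\varepsilon_m\bigr)\le\frac{\varepsilon_m}{2H},$$

because $HL^{2/3}\to0$. By (12), the next step of the window starts with $e\le3\varepsilon_m/2$, so (8) holds again. At the end of the window, the same bound gives $|\Delta x_i|+H|\Delta v_i|\le3\varepsilon_m=\varepsilon_{m+1}$. This completes the induction.

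The final error in positions and velocities is thus

$$N^{o(1)}\sigma^2h=N^{-1+o(1)}h^2=N^{-\alpha-2\gamma+o(1)}\le N^{-\alpha},$$

and the cost is $O(N^{1+4\gamma}/h)=O(N^{(1+\alpha)/2+5\gamma})$.

Finally, $\sum_k\lambda_k=O(N^2)$, so every gap at time $T$ exceeds $1/(LN^2)$ with probability $1-O(1/L)$. With $\alpha$ slightly above 2, sorting the computed positions therefore gives the true order. This proves (B).

### 4.3. Two crossing beams

Let $N=2n$. For $k=1,\dots,n$, place one particle near $-k(1+T^2)$ with velocity near $c$, and one near $k(1+T^2)$ with velocity near $-c$. Up to time $T$, each particle departs from free flight by at most $T^2/4$, so particles of the same beam never meet. For $c$ large, each right-mover crosses each left-mover exactly once. This defines an open set of initial data with $n^2$ collisions.

The collisions can be evaluated in rows: first all those of the leading right-mover, then all those of the next, and so on. Between collisions a path is $P+Qt+at^2/2$, with $a$ rational. Let a right-mover with coefficients $(P,Q)$ meet a left-mover with coefficients $(P_*,Q_*)$. The collision time satisfies

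$$\frac{t^2}{2N}+(Q-Q_*)\,t+P-P_*=0 .\tag{17}$$

The right-mover leaves with

$$P'=P-\frac{t^2}{2N},\qquad Q'=Q+\frac tN,$$

and the coefficients of the left-mover change by the opposite amounts. In terms of the new coefficients, (17) is linear:

$$t=\frac{P_*-P'}{Q'-Q_*}.\tag{18}$$

The denominator is the relative velocity at the collision, which is not zero.

Let $F_0$ be the field generated by $T$ and the finitely many constants of a given program. For almost every input, the $2N$ initial coordinates are algebraically independent over $F_0$. Adjoin them to $F_0$, and then adjoin the collision times one by one.

By (18), any field $F$ containing $P_*$ and $Q_*$ satisfies $F(P,Q,t)=F(P',Q')$. Induction along the rows now gives two facts.

1. At each stage, the current field is generated over $F_0$ by the initial coefficients of the left-movers and the current coefficients of the right-movers. These $2N$ numbers are algebraically independent, since the transcendence degree is $2N$.
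2. The coefficients $(P_*,Q_*)$ met in a row are rational in the initial coefficients of the left-movers and the final coefficients of the earlier right-movers.

The discriminant of (17), namely $(Q-Q_*)^2-2(P-P_*)/N$, is therefore a polynomial of degree one in the independent generator $P$. It is not a square, so each collision doubles the degree of the field.

By the first fact, the last field is generated by the input and the exact state at time $T$. It has degree $2^{n^2}$ over the field of the input. A computation with $q$ square roots stays in an extension of degree at most $2^q$. Hence $q\ge n^2$, which proves (C).

## 5. Conclusions

We have given a scheme whose cost is set by the required accuracy instead of the number of collisions. For warm initial data it reaches, up to logarithms, the accuracy $1/N$ discussed in [1], and reduces the cost from $N^2\log N$ to $N^{1+\gamma}$. The exponent cannot go below one, since the output has $2N$ entries. In equilibrium the scheme stays subquadratic for every tolerance $N^{-\alpha}$ with $\alpha<3$. By (C), the belief expressed in [1] is correct for exact coordinates, in the worst case and up to the logarithm.

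The results are asymptotic, and we have not implemented the algorithm. The time $T$ is fixed, and the constants grow rapidly as $\gamma$ decreases, so we make no claim about the value of $N$ at which a heap-based code is overtaken.

Estimates (12) and (13) are deterministic and apply to any trajectory satisfying (H1)–(H3). The full range of accuracies in (B) would extend to data far from equilibrium if (H2) with $s=L/N$, (14) and (15) were proved for them. Cold initial data violate (H3) and are not covered.
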